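\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\newtheorem{prpstn}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfntn}[thrm]{Definition}
\newtheorem{xmpl}[thrm]{Example}
\newtheorem{fact}[thrm]{Fact}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\empt}{\varepsilon}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\TT}{\mathrm{T}}
\newcommand{\Alph}{\mathrm{Alph}}
\newcommand{\Pal}{\mathit{Pal}}
\numberwithin{equation}{section}

\title{Quasiperiods of episturmian words: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule
\begin{abstract}
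Glen, Lev\'e, and Richomme determined all the quasiperiods of an episturmian word, and the smallest one, from its {\em directive words}. We give a short, self-contained proof of their theorem, with no separate treatment of periodic words. It rests on one observation: the longest common prefix of an episturmian word and one of its shifts is determined by the number of desubstitutions that the corresponding position survives. The lengths of the quasiperiods then appear as an explicit union of intervals, computed from a single directive word. The same observation gives the characterization of episturmian {\em Lyndon words} due to the same authors.
\medskip

\noindent{\bf Keywords}: episturmian word; episturmian morphism; directive word; quasiperiodicity; infinite Lyndon word.\\
MSC: 68R15.
\end{abstract}
\hrule

\section{Introduction}

{\em Episturmian words}, defined by Droubay, Justin, and Pirillo \cite{DJP}, carry much of the theory of Sturmian words over to larger alphabets. Justin and Pirillo \cite{JP02} showed that such a word can be desubstituted forever by elementary morphisms $L_a$ and $R_a$. The list of morphisms used is recorded in a {\em directive word}, and one episturmian word may have many of these.

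A {\em quasiperiod} of a word is a factor whose occurrences cover it. The notion is due to Apostolico and Ehrenfeucht \cite{AE} for finite words and to Marcus \cite{Mar} for infinite ones. After Lev\'e and Richomme \cite{LR} had identified the quasiperiodic Sturmian words, Glen, Lev\'e, and Richomme \cite[Th.~4.19]{GLR} described the quasiperiods of every episturmian word. They gave two proofs. The first classifies the {\em ultimate} quasiperiods by means of Justin and Vuillon's theorem on return words \cite{JV}, and then decides which of them are prefixes. It also draws on the presentation of the monoid of episturmian morphisms and on the classification of equivalent directive words \cite{GLR09}, and it finds the smallest quasiperiod by a case analysis. The second is a nested induction supported by seven lemmas on coverings. Later, Gamard and Richomme \cite{GR} gave a general method based on right special factors and squares, and applied it to the Fibonacci word and to standard Sturmian words. Barbero, Gamard, and Grandjean \cite{BGG} extended it to bi-infinite Sturmian words. We know of no other proof for all episturmian words.

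Our proof follows positions instead of factors. Desubstituting $n$ times cuts the word into pieces, and the sets of cuts decrease with $n$. For a {\em normalized} directive word, a cut that disappears at step $n+1$ marks a suffix that agrees with the whole word on exactly $c_n$ letters, for an explicit number $c_n$ (Lemma~\ref{L:key}). So the occurrences of a prefix are the cuts of one level, and the prefix is a quasiperiod when no piece of that level is longer than it. Since the cuts are nested, the smallest quasiperiod comes from the first level that provides one.

Lemma~\ref{L:key} can be seen as a counterpart, for prefixes of arbitrary episturmian words, of the theorem of Justin and Vuillon, which we do not use. The other ingredients are known. Normalization comes from Berth\'e, Holton, and Zamboni \cite{BHZ} for Sturmian words and from \cite{GLR09} in general; the same desubstitution defines the intercepts of Peltom\"aki \cite{Pel}. The description of the morphisms $\mu_{\breve w}$ as conjugates of $\mu_w$ goes back to \cite{Ric,JP04} (see also \cite{BG}), and it is used in \cite{GLR}, as it is here, to change spins. We prove the parts that we need. Only two published results are assumed, and both serve as definitions: the morphic characterization of episturmian words and the recursion for the function $\Pal$.

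Section~\ref{S:words} fixes the notation and collects some identities. In Section~\ref{S:cuts} we introduce the cuts and prove the key lemma. Section~\ref{S:quasi} contains the proof of the main theorem (Theorem~\ref{T:main}). Finally, Section~\ref{S:Lyndon} derives the characterization of episturmian Lyndon words from the same lemma.

\section{Episturmian words and their morphisms}\label{S:words}

\subsection{Notation}

We follow the notation of \cite{GLR}. Words are over a finite alphabet $\cA$, infinite words are written in boldface, $\empt$ is the empty word, and $\Alph(w)$ is the set of letters of $w$. The shift $\TT$ deletes the first letter of an infinite word. Positions are counted from $0$, so $q$ {\em occurs at position} $i$ in $\bt$ when it is a prefix of $\TT^i(\bt)$. An infinite word is {\em recurrent} if each of its factors occurs infinitely often. This property passes to suffixes and to images under non-erasing morphisms.

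For $a\in\cA$, the morphisms $L_a$ and $R_a$ fix $a$ and send any other letter $x$ to $ax$ and $xa$ respectively. Thus $R_a$ preserves the first letter of a word. Since $L_a(x)a=aR_a(x)$ for every letter $x$, we have
\begin{equation}\label{eq:LR}
L_a(\bz)=aR_a(\bz)\quad\text{for every infinite word }\bz.
\end{equation}

A {\em spinned version} $\breve w$ of a finite or infinite word $w$ is obtained by putting a bar over some of its letters. Barred letters have {\em spin} $R$ and form the alphabet $\bar\cA$; the others have spin $L$. Set $\mu_a=L_a$, $\mu_{\bar a}=R_a$, and $\mu_{\breve x_1\cdots\breve x_n}=\mu_{\breve x_1}\circ\cdots\circ\mu_{\breve x_n}$. For a finite word $z$, the words $\mu_{\breve w}(z)$ and $\mu_w(z)$ contain each letter equally often, so they have the same length.

\subsection{Directive words}

Let $\breve\Delta=\breve x_1\breve x_2\cdots$ be a spinned version of $\Delta=x_1x_2\cdots$. An infinite word $\bt$ is {\em directed by} $\breve\Delta$ if there are recurrent infinite words $\bt^{(0)}=\bt,\bt^{(1)},\bt^{(2)},\ldots$ with $\bt^{(n-1)}=\mu_{\breve x_n}(\bt^{(n)})$ for all $n\ge1$. By \cite[Th.~3.10]{JP02}, the {\em episturmian words} are exactly the words that have a directive word, and we take this as their definition. Clearly $\bt$ is directed by $\breve u\breve\by$ if and only if $\bt=\mu_{\breve u}(\bt')$ for some $\bt'$ directed by $\breve\by$.

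\begin{fact}\label{F:alph}
With this notation, $\Alph(\bt^{(n)})=\Alph(x_{n+1}x_{n+2}\cdots)$ for all $n\ge0$.
\end{fact}

\begin{proof}
It suffices to treat $n=0$. As $\Alph(\bt^{(k-1)})=\{x_k\}\cup\Alph(\bt^{(k)})$, every letter of $\Delta$ occurs in $\bt$. A letter $b$ of $\bt$ missing from $\Delta$ would occur in every $\bt^{(k)}$, infinitely often by recurrence. Let $d_k$ be the distance between its first two occurrences there. For $a\ne b$, the morphisms $L_a$ and $R_a$ create no $b$ and insert at least one $a$ between any two $b$'s. Hence $d_0>d_1>d_2>\cdots$, which is impossible.
\end{proof}

\subsection{Palindromes and shifting factors}

The {\em iterated palindromic closure} satisfies $\Pal(\empt)=\empt$ and $\Pal(aw)=L_a(\Pal(w))a$ for every letter $a$ \cite{JP02,Jus}. We use only this recursion. By induction on $|w|$ it gives
\begin{equation}\label{eq:Pal}
\Pal(wv)=\mu_w(\Pal(v))\Pal(w).
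\end{equation}
The {\em shifting factor} \cite{JP04} of $\breve w=\breve x_1\cdots\breve x_n$ is the product $S_{\breve w}$ of the words $\mu_{x_1\cdots x_{i-1}}(x_i)$ over the indices $i$ of spin $R$, taken in decreasing order. So $S_\empt=\empt$,
\[
S_{a\breve w}=L_a(S_{\breve w}),\qquad S_{\bar a\breve w}=L_a(S_{\breve w})a,
\]
and $S_{\breve wv}=S_{\breve w}$ when $v$ is $L$-spinned.

\begin{lmm}\label{L:identities}
Let $w$ be a finite word, $x$ a letter, and $\bz$ an infinite word.
\begin{enumerate}
\item[$i)$] $\mu_w(x\bz)$ begins with $\Pal(w)x$. If $x\notin\Alph(w)$, then $\mu_w(x)=\Pal(w)x$.
\item[$ii)$] $\mu_w(\bz)=S_{\breve w}\,\mu_{\breve w}(\bz)$ for every spinned version $\breve w$ of $w$.
\item[$iii)$] The shifting factors of the spinned versions of $w$ are exactly the prefixes of $\Pal(w)$.
\end{enumerate}
\end{lmm}

\begin{proof}
All three are trivial for $w=\empt$. We pass from $w$ to $aw$.

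$i)$ Apply $L_a$. By \eqref{eq:LR}, $L_a(x\bz')$ begins with $ax$ for any infinite word $\bz'$, and $L_a(x)=ax$ if $x\ne a$.

$ii)$ We have $\mu_{aw}(\bz)=L_a(S_{\breve w})\,L_a(\mu_{\breve w}(\bz))=L_a(S_{\breve w})a\,R_a(\mu_{\breve w}(\bz))$.

$iii)$ The prefixes of $L_a(\Pal(w))a$ are the words $L_a(f)$ and $L_a(f)a$ with $f$ a prefix of $\Pal(w)$.
\end{proof}

We may therefore set $P_{\breve w}=S_{\breve w}^{-1}\Pal(w)$, and items $i)$ and $ii)$ combine into:
\begin{equation}\label{eq:read}
\mu_{\breve w}(x\bz)\ \text{ begins with }\ P_{\breve w}\,x.
\end{equation}

\begin{lmm}\label{L:length}
Let $u$ be a finite word, $\cB$ a non-empty set of letters, and $M=\max_{x\in\cB}|\mu_u(x)|$. If $\cB\not\subseteq\Alph(u)$, then $M>|\Pal(u)|$. Otherwise
\[
M=|\mu_w(\Pal(v))|=|\Pal(u)|-|\Pal(w)|,
\]
where $u=wv$ and $v$ is the shortest suffix of $u$ with $\cB\subseteq\Alph(v)$.
\end{lmm}

\begin{proof}
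The first claim follows from Lemma~\ref{L:identities}\,$i)$. If $u=w'xv'$ with $x\notin\Alph(v')$, the same item gives $\mu_{xv'}(x)=L_x(\Pal(v')x)=\Pal(xv')$. By \eqref{eq:Pal},
\[
|\mu_u(x)|=|\mu_{w'}(\Pal(xv'))|=|\Pal(u)|-|\Pal(w')|.
\]
As $x$ ranges over $\cB$, this is largest when $w'$ is shortest, that is, when $xv'=v$.
\end{proof}

\section{Directive words and cuts}\label{S:cuts}

Throughout this section, $\bt$ is directed by $\breve\Delta=\breve x_1\breve x_2\cdots$, and $b_n$ denotes the first letter of $\bt^{(n)}$.

\subsection{Normalization}

As in \cite{GLR09}, $\breve\Delta$ is {\em normalized} if it has infinitely many $L$-spinned letters and no factor in $\bar a\bar\cA^*a$ for any $a\in\cA$. An image under $L_a$ begins with $a$, and $R_a$ preserves first letters. Hence $b_n$ is the first $L$-spinned letter of $\breve x_{n+1}\breve x_{n+2}\cdots$ whenever there is one. For a normalized $\breve\Delta$ it follows that
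\begin{equation}\label{eq:spin}
\breve x_{n+1}\text{ has spin }L\iff x_{n+1}=b_n.
\end{equation}

\begin{lmm}\label{L:normal}
A word directed by some spinned version of $\Delta$ is also directed by a normalized spinned version of $\Delta$.
\end{lmm}

\begin{proof}
Let $(\bz^{(n)})_{n\ge0}$ be the sequence attached to the given directive word. We choose new spins and suffixes $\bt^{(n)}$ of $\bz^{(n)}$, starting from $\bt^{(0)}=\bz^{(0)}$. Put $a=x_n$. By \eqref{eq:LR}, $\bt^{(n-1)}$ is a suffix of $L_a(\bz^{(n)})$. It starts either at the beginning of the image of a letter, or in the middle of an image $ax$ with $x\ne a$. So there is a suffix $\bt^{(n)}$ of $\bz^{(n)}$ such that either $\bt^{(n-1)}=L_a(\bt^{(n)})$, or $\bt^{(n-1)}=\TT(L_a(\bt^{(n)}))=R_a(\bt^{(n)})$ and $\bt^{(n)}$ does not begin with $a$. Give $x_n$ the corresponding spin. The words $\bt^{(n)}$ are recurrent, so we obtain a directive word.

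Spin $R$ at index $n$ now implies $b_{n-1}=b_n\ne x_n$. This excludes the factors in $\bar a\bar\cA^*a$. Moreover, if all spins after index $n$ were $R$, then $b_n$ would be missing from $x_{n+1}x_{n+2}\cdots$, contrary to Fact~\ref{F:alph}.
\end{proof}

\subsection{The key lemma}

Write $\breve u_n=\breve x_1\cdots\breve x_n$. If $\bt^{(n)}=z_0z_1z_2\cdots$, then
\[
\bt=\mu_{\breve u_n}(z_0)\,\mu_{\breve u_n}(z_1)\,\mu_{\breve u_n}(z_2)\cdots.
\]

\begin{dfntn}\label{D:cuts}
The terms of this product are the {\em $n$-pieces} of $\bt$. The position at which $\mu_{\breve u_n}(z_k)$ starts is an {\em $n$-cut}, with {\em label} $z_k$. We write $C_n$ for the set of $n$-cuts, $M_n$ for the greatest length of an $n$-piece, and
\[
P_n=P_{\breve u_n},\qquad c_n=|P_n|=|\Pal(u_n)|-|S_{\breve u_n}|.
\]
\end{dfntn}

Every position is a $0$-cut, and $C_{n+1}\subseteq C_n$ because $\bt^{(n)}=\mu_{\breve x_{n+1}}(\bt^{(n+1)})$. In particular {\em the sequence $(M_n)$ is non-decreasing}. By Fact~\ref{F:alph} and \eqref{eq:Pal},
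\begin{equation}\label{eq:Mc}
M_n=\max_{k>n}|\mu_{u_n}(x_k)|,\qquad
c_n=\sum_{\substack{i\le n\\ \breve x_i\text{ of spin }L}}|\mu_{u_{i-1}}(x_i)|.
\end{equation}
So $M_n$ does not depend on the spins, and $c_n\to\infty$ when $\breve\Delta$ is normalized. Finally, \eqref{eq:read} says the following.

\begin{fact}\label{F:read}
The word $P_nx$ occurs at every $n$-cut with label $x$. In particular $\bt$ begins with $P_nb_n$.
\end{fact}

\begin{lmm}\label{L:key}
Suppose $\breve\Delta$ is normalized and $i\in C_n\setminus C_{n+1}$. Then the label of the $n$-cut $i$ is not $b_n$. Consequently the longest common prefix of $\bt$ and $\TT^i(\bt)$ is $P_n$.
\end{lmm}

\begin{proof}
Let $a=x_{n+1}$. Since $i\notin C_{n+1}$, its label is the second letter of the image of some letter in $\bt^{(n)}=\mu_{\breve x_{n+1}}(\bt^{(n+1)})$. If the spin is $L$, this second letter differs from $a$, and $a=b_n$ by \eqref{eq:spin}. If the spin is $R$, it equals $a$, and $a\ne b_n$ by \eqref{eq:spin}. The last claim follows from Fact~\ref{F:read}.
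\end{proof}

\section{Quasiperiodicity}\label{S:quasi}

A finite word $q$ is a {\em quasiperiod} of an infinite word $\bt$ if every position of $\bt$ lies within an occurrence of $q$; the word $\bt$ is then {\em quasiperiodic}. A quasiperiod is a non-empty prefix, so it is determined by its length. The {\em smallest} quasiperiod is the shortest one.

\subsection{Lengths of the quasiperiods}

\begin{prpstn}\label{P:intervals}
Let $\bt$ be directed by $\breve\Delta$, and let $q$ be a prefix of $\bt$. If $M_n\le|q|\le c_n$ for some $n$, then $q$ is a quasiperiod of $\bt$. The converse holds when $\breve\Delta$ is normalized.
\end{prpstn}

\begin{proof}
If $M_n\le|q|\le c_n$, then $q$ occurs at every $n$-cut by Fact~\ref{F:read}, and it covers the $n$-piece that starts there.

Conversely, let $q$ be a quasiperiod and let $n$ be the least integer with $|q|\le c_n$. A position outside $C_n$ lies in $C_k\setminus C_{k+1}$ for some $k<n$. Since $c_k<|q|$, Lemma~\ref{L:key} shows that $q$ does not occur there. Thus $q$ occurs only at $n$-cuts. An occurrence that covers the last letter of an $n$-piece must then cover the whole piece, so $M_n\le|q|$.
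\end{proof}

\subsection{The main theorem}

Call $(\breve w,v,\breve\by)$ an {\em admissible triple} for $\bt$ if $\bt$ is directed by $\breve wv\breve\by$, the finite word $v$ is $L$-spinned, and $\Alph(v)=\Alph(v\by)$, that is, $\Alph(\by)\subseteq\Alph(v)$. Moving a prefix of $v$ to the end of $\breve w$ keeps the triple admissible as long as this inclusion still holds.

\begin{thrm}[Glen, Lev\'e, and Richomme {\cite[Th.~4.19]{GLR}}]\label{T:main}
The quasiperiods of an episturmian word $\bt$ are exactly the words
\begin{equation}\label{eq:words}
\mu_{\breve w}(\Pal(v))\,p,
\end{equation}
where $(\breve w,v,\breve\by)$ is an admissible triple for $\bt$ and $p$ is a prefix of $S_{\breve w}^{-1}\Pal(w)$.

Moreover, take an admissible triple for which $|wv|$ is minimal and $v$ is the shortest suffix of $wv$ with $\Alph(v)=\Alph(v\by)$. Then $\mu_{\breve w}(\Pal(v))$ is the smallest quasiperiod of $\bt$.
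\end{thrm}

\begin{proof}
Let $(\breve w,v,\breve\by)$ be admissible, so that $\bt=\mu_{\breve w}(\mu_v(\bt'))$ for some $\bt'$. As $\mu_v(\bt')$ begins with $\Pal(v)$, it follows from \eqref{eq:read} that $\bt$ begins with $\mu_{\breve w}(\Pal(v))P_{\breve w}$. By \eqref{eq:Pal}, the words \eqref{eq:words} given by this triple are therefore the prefixes $q$ of $\bt$ such that
\begin{equation}\label{eq:range}
|\Pal(wv)|-|\Pal(w)|\ \le\ |q|\ \le\ |\Pal(wv)|-|S_{\breve w}|.
\end{equation}

{\em These words are quasiperiods.} Use the directive word $\breve wv\breve\by$ and $n=|wv|$. The upper bound in \eqref{eq:range} is $c_n$, because $S_{\breve wv}=S_{\breve w}$. The lower bound is at least $M_n$, by Lemma~\ref{L:length} with $\cB=\Alph(\by)$. So Proposition~\ref{P:intervals} applies.

\medskip
{\em There are no others.} Let $q$ be a quasiperiod, and let $\Delta$ be any word that has a spinned version directing $\bt$. By Lemma~\ref{L:normal} we may take this version $\breve\Delta$ to be normalized. Proposition~\ref{P:intervals} gives an $n$ with $M_n\le|q|\le c_n$. Write $\breve\Delta=\breve u\breve\by$ with $|u|=n$. Since $M_n\le c_n\le|\Pal(u)|$, Lemma~\ref{L:length} gives $u=wv$ with $\Alph(\by)\subseteq\Alph(v)$ and
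\[
|\Pal(u)|-|\Pal(w)|=M_n\le|q|\le c_n=|\Pal(u)|-|S_{\breve u}|.
\]
Hence $|S_{\breve u}|\le|\Pal(w)|$. By Lemma~\ref{L:identities}\,$iii)$, some spinned version $\hat w$ of $w$ has $|S_{\hat w}|=|S_{\breve u}|$. By Lemma~\ref{L:identities}\,$ii)$, both $\mu_{\hat wv}(\bt^{(n)})$ and $\mu_{\breve u}(\bt^{(n)})=\bt$ are obtained from $\mu_u(\bt^{(n)})$ by deleting this many letters, so they are equal. Thus $(\hat w,v,\breve\by)$ is admissible, and $q$ satisfies \eqref{eq:range} for it.

\medskip
{\em The smallest quasiperiod.} Let $(\breve w,v,\breve\by)$ be as in the second part of the statement. Put $k=|wv|$ and $\Delta=wv\by$. By Lemma~\ref{L:length}, the quasiperiod $\mu_{\breve w}(\Pal(v))$ has length $M_k$. For any quasiperiod $q$, the previous paragraph, applied to this $\Delta$, gives an $n$ with $M_n\le|q|$ and an admissible triple whose first two terms have total length $n$. Then $n\ge k$ by minimality, and so $|q|\ge M_n\ge M_k$.
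\end{proof}

\begin{note}
In \cite{GLR}, the word $wv$ is required to be of minimal length for the property $\Alph(wv)=\Alph(wv\by)$. Every admissible triple has this property, and the minimum is taken over admissible triples, as in the proof given there. It cannot be taken over all prefixes of $\Delta$: see $\TT^2(\bff)$ in Example~\ref{E:Fib}.
\end{note}

Theorem~\ref{T:main} and Proposition~\ref{P:intervals} give at once the characterization \cite[Th.~4.28]{GLR}, together with a numerical form of it.

\begin{crllr}
For an episturmian word $\bt$ with a normalized directive word $\breve\Delta$, the following are equivalent: $\bt$ is quasiperiodic; $\bt$ has an admissible triple; $M_n\le c_n$ for some $n$.
\end{crllr}

\begin{xmpl}\label{E:Fib}
The Fibonacci word $\bff$ is directed by $\Delta=(ab)^\omega$. For $n=1,\ldots,5$, the lengths $|\mu_{u_{n-1}}(x_n)|$ are $1,2,3,5,8$ and the numbers $M_n$ are $2,3,5,8,13$. Proposition~\ref{P:intervals} gives:
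\[
\begin{array}{l|l|l|l}
\text{word}&\text{normalized }\breve\Delta&c_1,\ldots,c_5&\text{lengths of quasiperiods}\\ \hline
\bff&(ab)^\omega&1,3,6,11,19&3,\ 5\text{--}6,\ 8\text{--}11,\ 13\text{--}19,\ \ldots\\
\TT^2(\bff)&a\bar b(ab)^\omega&1,1,4,9,17&8\text{--}9,\ 13\text{--}17,\ \ldots\\
\TT^3(\bff)&ab\bar a(ba)^\omega&1,3,3,8,16&3,\ 8,\ 13\text{--}16,\ \ldots
\end{array}
\]
To see the change of spins, take $\TT^3(\bff)$ and $n=4$. Here $\breve u=ab\bar ab$, $w=v=ab$, and $S_{\breve u}=aba=S_{\bar a\bar b}$. The proof produces the triple $(\bar a\bar b,ab,(ab)^\omega)$ and the quasiperiod $\mu_{\bar a\bar b}(aba)=ababaaba$.
\end{xmpl}

\section{Lyndon words}\label{S:Lyndon}

Let $\cA=\{a_1<\cdots<a_m\}$ and $\cB_i=\{a_i,\ldots,a_m\}$. An infinite word $\bt$ is a {\em Lyndon word} if $\bt<\TT^i(\bt)$ lexicographically for all $i>0$. So far we have used only the place where $\bt$ and $\TT^i(\bt)$ first differ. Lemma~\ref{L:key} also gives the two letters found there, and this is enough for the other main result of \cite{GLR}.

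\begin{thrm}[{\cite[Th.~6.1]{GLR}}]\label{T:Lyndon}
Let $\breve\Delta$ be a normalized directive word of an episturmian word $\bt$. Then $\bt$ is a Lyndon word if and only if, for some $j$ with $1\le j<m$,
\[
\breve\Delta\in(\bar\cB_2^*a_1)^*\cdots(\bar\cB_{j+1}^*a_j)^*\,(\bar\cB_{j+1}^+\{a_j\}^+)^\omega.
\]
\end{thrm}

\begin{proof}
We first show that $\bt$ is a Lyndon word if and only if
\begin{enumerate}
\item[$(a)$] $\Delta$ is not ultimately constant, and
\item[$(b)$] for every $n$, $b_n$ is the least letter of $\bt^{(n)}$.
\end{enumerate}
If $(a)$ fails, then some $\bt^{(n)}$ is constant by Fact~\ref{F:alph}, so $\bt$ is periodic and equals one of its shifts. If $\bt^{(n)}$ contains a letter $x<b_n$, then by Fact~\ref{F:read} some shift of $\bt$ begins with $P_nx$ and is smaller than $\bt$. Conversely, assume $(a)$ and $(b)$. For each letter $x$, the length $|\mu_{u_n}(x)|$ exceeds the number of indices $k\le n$ with $x_k\ne x$, which tends to infinity by $(a)$. Hence every $i>0$ lies in some $C_n\setminus C_{n+1}$. By Lemma~\ref{L:key} and $(b)$, its label $x$ satisfies $x>b_n$, and Fact~\ref{F:read} gives $\TT^i(\bt)>\bt$.

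Now write $\breve\Delta=\bar r_1e_1\bar r_2e_2\cdots$, where the $e_k$ are the $L$-spinned letters and the $\bar r_k$ are possibly empty $R$-spinned words. By normalization, $e_k$ does not occur in $r_k$. We have $b_n=e_k$ when the index $n+1$ falls in $\bar r_ke_k$. So by Fact~\ref{F:alph}, condition $(b)$ means that $e_1\le e_2\le\cdots$ and that all letters of $r_k$ are greater than $e_k$. The $e_k$ are then ultimately equal to some $a_j$, and $(a)$ means that infinitely many $r_k$ are non-empty, which forces $j<m$. These conditions describe exactly the displayed sets.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{T:main} ranges over all the directive words of $\bt$, and there may be infinitely many. Proposition~\ref{P:intervals} needs only one: the set of lengths of the quasiperiods is the union of the integer intervals $[M_n,c_n]$, with $M_n$ and $c_n$ computed by \eqref{eq:Mc} from a normalized directive word. In particular, since $c_n\to\infty$, an episturmian word has infinitely many quasiperiods if and only if $M_n\le c_n$ for infinitely many $n$.

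\end{document}
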